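# Exact asymptotics for early covering of the two-dimensional torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal T_n$ be the cover time of $(\mathbb Z/n\mathbb Z)^2$ by simple random walk. Comets, Gallesco, Popov and Vachkovskaia proved that $-\log P(\mathcal T_n\le \frac4\pi\gamma n^2\log^2 n)=n^{2(1-\sqrt\gamma)+o(1)}$ for $\gamma\in(0,1)$. We show that this quantity is asymptotic to $\kappa\gamma^{-1/4}n^{2(1-\sqrt\gamma)}/\sqrt{\log n}$, where $\kappa$ does not depend on $\gamma$. The result extends uniformly from any superlinear time up to within a factor $1-O(\log\log n/\log n)$ of the typical cover time. We identify $\kappa$ through the left tail of the limit law of the cover time.

## 1. Introduction

Let $\mathcal T_n$ be the cover time of $\mathbb T_n=(\mathbb Z/n\mathbb Z)^2$ by discrete-time simple random walk. Let $\mathcal C_n$ be the cover time for the continuous-time walk with jump rate one. Put
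$$b_r=\tfrac2\pi\log r,\qquad a_r=b_r\,(2\log r-\log\log r).$$

### Previous results

Dembo, Peres, Rosen and Zeitouni [8] proved that $\mathcal T_n/(n\log n)^2\to4/\pi$ in probability. The second-order term is due to Belius and Kistler [3] for Brownian motion and to Abe [1] for the walk. Limit laws were obtained recently by Louidor and Saglietti [15] for wired domains, by Dembo, Rosen and Zeitouni [9] for Brownian motion on the torus, and in a preprint of Zhou for $\mathbb T_n$.

**Theorem A** (Zhou [17]). *The variables $(\mathcal C_n/n^2-a_n)/b_n$ converge in law to a variable $Y$ with distribution function $F(y)=E\exp(-\mathcal Me^{-y})$. Here $\mathcal M\in(0,\infty)$ is a constant multiple of the total mass of the critical multiplicative chaos of the zero-average Gaussian free field on the unit torus.*

For covering in a fraction of the typical time, the best result I know of is the following.

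**Theorem B** (Comets, Gallesco, Popov, Vachkovskaia [7]). *For $\gamma\in(0,1)$,*
$$P\big(\mathcal T_n\le\tfrac4\pi\gamma n^2\log^2n\big)=\exp\big(-n^{2(1-\sqrt\gamma)+o(1)}\big).$$

This is still the estimate quoted for the torus by Collin and Popov [6], who treat independent excursions and announce a companion paper on the torus. Covering in linear time is exponentially unlikely by Benjamini, Gurel-Gurevich and Morris [4]. For dimensions $d\ge3$, see [14].

### The new result

**Theorem 1.** *There is a constant $\kappa\in(0,\infty)$ with the following properties.*

*(a) As $t\to\infty$, uniformly in $n\ge t^3e^{\sqrt{\pi t}/2}$,*
$$-\log P(\mathcal T_n\le tn^2)=(\kappa+o(1))\,n^2\,(\pi t/4)^{-1/4}\,e^{-\sqrt{\pi t}}.$$
*The same holds for $\mathcal C_n$. In particular, for every $\gamma\in(0,1)$,*
$$P\big(\mathcal T_n\le\tfrac4\pi\gamma n^2\log^2n\big)=\exp\left(-(\kappa+o(1))\,\frac{n^{2(1-\sqrt\gamma)}}{\gamma^{1/4}\sqrt{\log n}}\right).$$

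*(b) As $y\to\infty$, $\;-\log P(Y\le-y)\sim\kappa e^{y/2}$.*

Part (a) covers the range $1\ll t\le\frac4\pi(\log n-7\log\log n)^2$. We do not treat the remaining window below the typical value, and we have no closed form for $\kappa$.

By de Bruijn's Tauberian theorem [5, Theorem 4.12.9], part (b) gives
$$-\log P(\mathcal M\le\varepsilon)\sim\frac{\kappa^2}{4\varepsilon}\qquad(\varepsilon\downarrow0).$$
For earlier small-deviation bounds on the chaos of zero-average fields, see [2].

The proof uses Theorem A, but only the existence of a continuous limit law. It also uses Theorem B with $\gamma=1/2$ for one rough bound.

### Method

We replace the walk by those loops of a massive loop soup of intensity $1/2$ that meet a grid. Covering by these loops is a reflection positive model. Its free energy on any large torus is therefore within $O(1/m)$ of the free energy on a torus of $m\times m$ cells, uniformly in the mesh (Section 3). For fixed $m$, the latter can be computed from Theorem A (Section 4). Section 5 converts loops back into a single walk, and Section 6 inverts the Laplace transform.

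The Gaussian representation of loops goes back to Symanzik; see [13, 16]. Chessboard estimates are from [10]. Exchanging the two axes of a transfer operator to control a volume limit is an idea from constructive field theory, due to Nelson and Guerra [11].

## 2. Preliminaries

Distances are in the supremum norm, and $B(x,r)$ is the closed ball. From now on $X$ is the rate-one walk, $p_s$ its transition kernel, and $H_x$ the hitting time of $x$. Put $\mathcal C(U)=\max_{x\in U}H_x$, with $\mathcal C(\emptyset)=0$. Then
$$Ee^{-\mu\mathcal C_n}=E(1+\mu)^{-\mathcal T_n}.$$
Also, as $r\to\infty$, locally uniformly in $R>0$,
$$a_{Rr}-a_r=b_r\,(4\log R+o(1)).\tag{2.1}$$

### 2.1 Random walk estimates

Let $G_\lambda=\int_0^\infty e^{-\lambda s}p_s\,ds$, and let $G^B_\lambda$ be its analogue for the walk killed on leaving $B$. We use the following standard facts on $\mathbb T_L$; see [12].

**(W1)** For $s\ge L^2$ we have $L^2p_s(x,y)\ge c$ and $|L^2p_s(x,y)-1|\le Ce^{-cs/L^2}$. For $s\le L^2$ we have $p_s(x,y)\le C/s$.

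**(W2)** For $0<\lambda\le L^{-2}$,
$$G_\lambda(x,y)=\frac1{\lambda L^2}+\frac2\pi\log\frac L{1+|x-y|}+O(1).$$
For $2\le r\le L/4$ and $0\le\lambda\le r^{-2}$, we have $G^{B(x,r)}_\lambda(x,x)=b_r+O(1)$.

**(W3)** The stationary walk avoids a given point up to time $s$ with probability at most $\exp\big(-s/(L^2(b_L+C))\big)$. Indeed, the inverse of the principal Dirichlet eigenvalue is at most $\max_yE_yH_x\le L^2(b_L+C)$.

**(W4)** For $\ell\ge2$ and $\mu\le\ell^{-2}$,
$$E_xe^{-\mu H_y}\ge\frac c{\log\ell}\,e^{-C|x-y|/\ell}.$$
If $|x-y|\le\ell/2$, the walk from $x$ hits $y$ before reaching distance $\ell$ from $x$ with probability at least $c/\log\ell$.

### 2.2 The loop soup

For $\mu>0$, the loop measure on a torus is
$$\mathfrak m_\mu=\sum_x\int_0^\infty\frac{ds}s\,e^{-\mu s}\,P_x\big(X_{[0,s]}\in\cdot\,,\ X_s=x\big),$$
restricted to loops that make at least one jump. It gives weight $k^{-1}(4(1+\mu))^{-k}$ to each rooted discrete loop with $k$ steps. We write $|\omega|$ for the duration of a loop $\omega$, and also write $\omega$ for its range.

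The *soup* is the Poisson process of intensity $\frac12\mathfrak m_\mu$. Its law is $\mathbf P^\mu$, or simply $\mathbf P$. We use two classical facts; see [12, Chapter 9] and [13].

**(L1)** For $x\in B\subset B'$,
$$\mathfrak m_\mu(\omega\ni x,\ \omega\subset B',\ \omega\not\subset B)=\log\big(G^{B'}_\mu(x,x)/G^B_\mu(x,x)\big).$$

**(L2)** Start the walk at $x\in B$ and kill it at rate $\mu$ and on leaving $B$, where $B$ may be the whole torus. Condition on its loop erasure and on the way it is killed. Then its range $\mathcal R$ has the law of the union of the loop erasure and all loops meeting it in a Poisson process of intensity $\mathfrak m_\mu|_{\{\omega\subset B\}}$.

Suppose $\nu\le\mathfrak m_\mu$ is carried by loops in $B$ through $x$ and has mass at most one. A Poisson process of intensity $\nu$ consists of the single loop $\omega$ with probability at least $e^{-1}\nu(d\omega)$. Hence (L2) gives, for every increasing set function $f\ge0$,
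$$E_x[f(\mathcal R)\mid\text{way of killing}]\ge e^{-1}\int f(\omega)\,\nu(d\omega).\tag{2.2}$$

Let $\Delta=\frac12\mathfrak m_\mu(\text{non-contractible loops})$. On $\mathbb T_L$,
$$\Delta=\frac12\int_0^\infty\frac{ds}s\,e^{-\mu s}L^2\sum_{k\in\mathbb Z^2\setminus\{0\}}p_s^{\mathbb Z^2}(0,kL)=\frac12\log^+\frac1{\mu L^2}+O(1).\tag{2.3}$$
Indeed, the range $s\le L^2$ contributes $O(1)$, and for $s\ge L^2$ the sum times $L^2$ equals $1+O(L^2/s)$.

The next lemma turns covering by loops into covering by a walk.

**Lemma 2.** *Let $\nu$ be a measure on loops, and let $q_\nu(V)$ be the probability that a Poisson process of intensity $\nu$ covers $V$. Suppose $\nu(\omega\ni x)\le p$ for every $x$ in a finite set $V_0$. Let $w\ge0$ satisfy $w(\emptyset)=1$ and*
$$w(V)\ge h\int_{\omega\ni x}w(V\setminus\omega)\,\nu(d\omega)\qquad(x\in V\subset V_0).$$
*If $J\ge1$ and $p^{J-1}\le h$, then $w(V)\ge q_\nu(V)^J$ for all $V\subset V_0$.*

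*Proof.* Use induction on $|V|$, and pick $x\in V$. If $V$ is covered, at least one loop contains $x$. The Mecke formula therefore gives $q_\nu(V)\le\int_{\omega\ni x}q_\nu(V\setminus\omega)\,d\nu$. By Hölder's inequality and the induction hypothesis,
$$q_\nu(V)^J\le p^{J-1}\int_{\omega\ni x}q_\nu(V\setminus\omega)^J\,d\nu\le w(V).\qquad\square$$

## 3. Reflection positivity

Fix $\mu>0$ and an integer $\ell\ge4$. Consider the torus of size $j\ell\times k\ell$, with $j,k\ge2$ even. Let $\Gamma$ be the grid of vertices having a coordinate divisible by $\ell$. It divides the torus into $jk$ square cells. Define
$$\mathsf{Cov}_\ell=\{\text{every vertex outside }\Gamma\text{ lies on a loop of the soup that meets }\Gamma\},$$
$$Z(j,k)=e^{\Delta}\,\mathbf P(\mathsf{Cov}_\ell),\qquad\psi_N=N^{-2}\log Z(N,N).$$
Note that $\mathsf{Cov}_\ell\subset\mathsf{Cov}_{\ell'}$ when $\ell'$ divides $\ell$.

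For $z\in\ell\mathbb Z^2$, the *block* $B(z,\ell)$ consists of four cells. Its *configuration* consists of the unoriented excursions of the soup from its boundary into its interior, together with the loops contained in its interior. A *block event* $A_z$ is an event determined by this configuration and invariant under the symmetries of the square. We use the same symbol for its translates and for its copies on other tori.

**Proposition 3.** *For even $N\ge m\ge4$,*
$$\psi_N\le\psi_m\le\psi_2,\qquad\psi_2-\psi_N\le\frac{m^2}{(m-2)^2}\,(\psi_2-\psi_m).\tag{3.1}$$
*If $4\mid N$ and $A_z$ is a block event, then on $\mathbb T_{N\ell}$,*
$$\mathbf P(A_z\mid\mathsf{Cov}_\ell)\le e^{-4\psi_N}\Big[e^\Delta\,\mathbf P(\mathsf{Cov}_\ell\cap A_0)\Big]_{\mathbb T_{4\ell}}^{1/4},\tag{3.2}$$
*where the bracket is evaluated on $\mathbb T_{4\ell}$.*

*Proof.* **Factorization.** Cut the discrete loops that meet $\Gamma$ at all their visits to $\Gamma$. This gives a finite multiset $\mathcal E$ of unoriented excursions. Each is either a single step along $\Gamma$ or a path through the interior of one cell.

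For an oriented excursion $e$ with $i$ steps and endpoints $e^-,e^+$, put $\alpha(e)=(4(1+\mu))^{-i}$. Let $(\phi_x)_{x\in\Gamma}$ be independent standard Gaussians. We claim that, for bounded $f$,
$$e^{\frac12\mathfrak m_\mu(\omega\cap\Gamma\ne\emptyset)}\,\mathbf Ef(\mathcal E)=E_\phi\sum_{d\ge0}\frac1{d!}\sum_{e_1,\dots,e_d}f(\{e_1,\dots,e_d\})\prod_{i=1}^d\frac{\alpha(e_i)\,\phi_{e_i^-}\phi_{e_i^+}}2.\tag{3.3}$$

For a reversal-invariant function $0\le\chi\le1$ on excursions, let $\mathsf P_\chi(x,y)=\sum_{e:x\to y}\alpha(e)\chi(e)$. This matrix is symmetric, with row sums at most $(1+\mu)^{-1}$. Thus $E_\phi\exp(\frac12\langle|\phi|,\mathsf P_1|\phi|\rangle)<\infty$, and the right side of (3.3) converges absolutely.

It therefore suffices to compare generating functions, taking $f(\mathcal E)=\prod_{e\in\mathcal E}\chi(e)$. After rerooting loops on $\Gamma$, the left side is $\exp(\frac12\sum_{d\ge1}\operatorname{Tr}\mathsf P_\chi^d/d)$. The right side is $E_\phi\exp(\frac12\langle\phi,\mathsf P_\chi\phi\rangle)$. Both equal $\det(I-\mathsf P_\chi)^{-1/2}$, which proves (3.3).

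Every non-contractible loop meets $\Gamma$, and contractible loops lift to $\mathbb Z^2$. Hence
$$\tfrac12\mathfrak m_\mu(\omega\cap\Gamma\ne\emptyset)=\Delta+jk\,c(\ell,\mu),$$
where $c(\ell,\mu)$ does not depend on the torus.

Now let $f=\prod_{\mathsf c}f_{\mathsf c}$, where $f_{\mathsf c}$ depends only on the excursions through the interior of the cell $\mathsf c$. In (3.3), each edge $xy$ of $\Gamma$ contributes a factor $\exp(\phi_x\phi_y/(4(1+\mu)))$. Split this factor equally between the two adjacent cells, and give each cell a factor $e^{-c(\ell,\mu)}$. We obtain
$$e^\Delta\,\mathbf E\prod_{\mathsf c}f_{\mathsf c}=E_\phi\prod_{\mathsf c}W_{f_{\mathsf c}}(\phi|_{\partial\mathsf c}).\tag{3.4}$$
The real function $W_{f_{\mathsf c}}$ does not depend on $j,k$. It is invariant under the symmetries of the square whenever $f_{\mathsf c}$ is.

**Proof of (3.1).** Apply (3.4) to $\mathsf{Cov}_\ell$. In one column of $k$ cells, integrate out the Gaussians strictly between the two vertical sides. This gives a real symmetric kernel $T$ on the Gaussian space of a vertical grid line. It is Hilbert–Schmidt, since $\|T\|_{HS}^2=Z(2,k)$. If $\lambda_i$ are its eigenvalues, then for even $j$,
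$$Z(j,k)=\operatorname{Tr}T^j=\sum_i|\lambda_i|^j.$$
So $Z(j,k)^{1/j}$ is nonincreasing in even $j$. Since $Z(j,k)=Z(k,j)$, the first part of (3.1) follows.

Multiply $W$ by a constant so that $Z(2,2)=1$. This subtracts $\psi_2$ from every $\psi_N$, and it gives $Z(2,k)\le1$. With $\lambda=\max_i|\lambda_i|$,
$$Z(m,k)\le\lambda^{m-2}Z(2,k)\le\lambda^{m-2},\qquad Z(N,k)\ge\lambda^N\ge Z(m,k)^{N/(m-2)}.$$
Using this in both directions gives $Z(N,N)\ge Z(m,m)^{N^2/(m-2)^2}$. This is the second part of (3.1).

**Proof of (3.2).** Tile the torus by $M\times M$ blocks, $M=N/2$, one of which is $B(z,\ell)$. Use (3.4) for the coarser grid formed by their boundaries. Loops avoiding this grid are independent between blocks and independent of the excursions, so they can be integrated out block by block. We obtain two symmetric block weights: one imposes the block's part of $\mathsf{Cov}_\ell$, and the other imposes $A$ in addition.

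Let $Z_\emptyset,Z_{\rm one},Z_{\rm row},Z_{\rm all}$ be the partition functions with $A$ imposed on no block, one block, one row, and all blocks. For symmetric Hilbert–Schmidt operators and even $M$, Hölder's inequality for traces gives
$$|\operatorname{Tr}(T'T^{M-1})|\le(\operatorname{Tr}T'^M)^{1/M}(\operatorname{Tr}T^M)^{1-1/M}.$$
Applying it to columns and then to rows, we get
$$Z_{\rm one}/Z_\emptyset\le(Z_{\rm row}/Z_\emptyset)^{1/M}\le(Z_{\rm all}/Z_\emptyset)^{1/M^2}.$$
Here $Z_\emptyset^{1/M^2}=e^{4\psi_N}$. By the monotonicity argument above, $Z_{\rm all}^{1/M^2}$ is at most the fourth root of $Z_{\rm all}$ on the torus of $2\times2$ blocks. Dropping the constraint $A$ in three of those four blocks gives (3.2). $\square$

## 4. The free energy of the loop model

In Sections 4.1 and 4.2 the torus has side $L=m\ell\to\infty$, where $m$ is a fixed even number. The parameter
$$v=\mu L^2b_L$$
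stays in a compact subset of $(0,\infty)$. Put
$$K=\lceil(\log L)^{1/8}\rceil,\qquad\tau=KL^2,\qquad r=Le^{-(\log L)^{3/4}},\qquad\Sigma=\{x:\operatorname{dist}(x,\Gamma)\le r\}.$$

### 4.1 Conditioning on the total duration

Call a loop *long* if its duration is at least $3\tau$ and it is not contained in a square of side $L/2$. Long loops meet $\Gamma$.

Let $\mathbb B_s$ be the law of the bridge of duration $s$ from a uniform point to itself. Since $\sum_xp_s(x,x)\ge1$, we can write $\mathfrak m_\mu=e^{-\mu|\omega|}(\mathfrak m^0+\mathfrak m^1)$, where
$$\mathfrak m^0=\int_0^\infty\frac{ds}s\,\mathbb B_s(\,\cdot\cap\{\text{long}\})$$
and $\mathfrak m^1\ge0$. Neither measure depends on $\mu$. A bridge of duration $s\ge3\tau$ fails to be long with probability at most $Ce^{-cs/L^2}$. So by (W1),
$$\mathfrak m^1(|\omega|\in ds)\le C\Big[(1+L^2/s)\,1_{s<3\tau}+e^{-cs/L^2}\,1_{s\ge3\tau}\Big]\frac{ds}s.\tag{4.1}$$

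The soup splits accordingly into independent parts $\mathcal L^0$ and $\mathcal L^1$. To sample $\mathcal L^0$, take a Poisson process $(s_i)$ of intensity $\frac12s^{-1}e^{-\mu s}ds$, attach independent bridges of law $\mathbb B_{s_i}$, and retain the long ones.

The $s_i$ are the jumps of a gamma process. Their sum $S$ has density $\sqrt{\mu/(\pi s)}\,e^{-\mu s}$. The proportions $s_i/S$ are independent of $S$, and can be generated by stick-breaking with i.i.d. $\mathrm{Beta}(1,\frac12)$ fractions.

Let $\mathbf P^\mu_y$ be the law of the soup given $S=S_y:=L^2(a_L+yb_L)$. By (2.3), for every event $A$,
$$e^{\mu L^2a_L+\Delta}\,\mathbf P^\mu(A)\asymp\int e^{-vy}\,\mathbf P_y^\mu(A)\,\rho(dy),\qquad\rho(dy)=\frac{b_L\,1_{y>-a_L/b_L}}{\sqrt{a_L+yb_L}}\,dy,\tag{4.2}$$
with absolute implied constants. The factor $\sqrt\mu$ in the gamma density cancels against $e^\Delta$, which is the reason for using intensity $1/2$.

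The density of $\rho$ tends pointwise to $\pi^{-1/2}$. For fixed $\delta>0$ it is at most $C_\delta$ on $y\ge-(2-\delta)\log L$. Also $\rho((-\infty,0])\le C\log L$. In particular, $\int e^{-\theta|y|}\rho(dy)\le C_\theta$ for every $\theta>0$.

Consider two masses $\mu,\mu'$ with bounded parameters $v,v'$. The laws $\mathbf P_y^\mu$ and $\mathbf P_y^{\mu'}$ differ only in the intensity of $\mathcal L^1$. The second moment of the density of the first with respect to the second is
$$\exp\Big(\tfrac12\int\big(e^{(\mu'-\mu)|\omega|}-1\big)^2e^{-\mu'|\omega|}\,d\mathfrak m^1\Big)\le\exp\big(C(\mu+\mu')^2\tau^2\big)\longrightarrow1,$$
by (4.1). Hence, for large $L$ and all $y$ and $A$,
$$\mathbf P_y^\mu(A)\le2\,\mathbf P_y^{\mu'}(A)^{1/2}.\tag{4.3}$$

Write $q(y)=\mathbf P_y^\mu(\mathsf{Cov}_\ell)$.

**Lemma 4.** *(i) For each $y\in\mathbb R$, $\;q(y)\to F(y)$ and $\limsup_L\sup_{y'\le y}q(y')\le F(y)$.*

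*(ii) For $|y|\le\sqrt{\log L}$, $\;\mathbf P_y^\mu(\mathcal L^0\text{ does not cover }\Sigma)\le Ce^{-cK}$.*

*Proof.* Call a probability *negligible* if it is at most $Ce^{-cK}$.

*Step 1: independent pieces.* Take at most $K+1$ independent stationary walks, each of duration at least $2\tau$, with total duration at least $L^2(a_L-C\log^{3/2}L)$. Let $V$ be the set they leave unvisited. We claim that, outside an event of negligible probability, no point of $V$ is within distance $r$ of $\Gamma$ or of an endpoint of a piece.

Trim time $\tau$ from both ends of each piece. By (W1), the trimmed pieces are independent of the original endpoints, up to a negligible error in total variation. By (W3), they miss a given point with probability at most $L^{-2}e^{C\sqrt{\log L}}$. There are at most $CLr$ points to consider, so a union bound proves the claim.

Now add at most $K+1$ conditionally independent bridges of duration $\tau$ between prescribed endpoints. Add also the loops meeting $\Gamma$ from an independent copy of $\mathcal L^1$. Then
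$$P(V\ne\emptyset,\text{ and the added paths cover }V\setminus\Gamma)=o(1).\tag{4.4}$$
To see this, condition on the pieces and choose $x\in V$. By the claim, we may assume that $x$ is farther than $r$ from $\Gamma$ and from the endpoints.

Each half of a bridge has bounded density with respect to a walk started at the corresponding endpoint. By (W2), the bridges therefore hit $x$ with probability at most
$$CK\max_{|x'-x|>r}\frac{G_{1/\tau}(x',x)}{G_{1/\tau}(x,x)}\le CK(\log L)^{-1/4}=o(1).$$
By (L1), (4.1) and (W2), the added loops hit $x$ with probability at most
$$e^3\log\frac{G_{1/\tau}(x,x)}{G_{1/\tau}^{B(x,r)}(x,x)}+Ce^{-cK}=o(1).$$
This proves (4.4).

*Step 2: the long loops.* Work under $\mathbf P_y^\mu$ with $y\le\sqrt{\log L}$. By stick-breaking, the sum of all but the $K$ largest $s_i$ has mean at most $3^{-K}S_y$. So it is less than $\tau$ outside an event of negligible probability. In that case at most $K$ of the $s_i$ are at least $3\tau$, and these sum to $S_y-O(K\tau)$.

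Fix such durations. The corresponding bridges are all retained, except with negligible probability. Remove the last $\tau$ units of time from each. By (W1), what remains is a family of independent stationary pieces, up to a negligible error in total variation. The claim in Step 1 now gives (ii).

Next fix $y$. Closing each piece with a bridge of duration $\tau$ recovers $\mathcal L^0$, so (4.4) gives $q(y)=P(V=\emptyset)+o(1)$. Joining the pieces consecutively by such bridges gives instead, up to a negligible error, one stationary walk of duration $S_y+O(K\tau)$. Since $K\tau=o(L^2b_L)$, (4.4) and Theorem A give $P(V=\emptyset)=F(y)+o(1)$.

For $y'\le y$, take the pieces obtained under $\mathbf P_{y'}^\mu$ and add an independent piece of duration $S_y-S_{y'}+2\tau$. The same argument gives $q(y')\le P(V=\emptyset)+o(1)=F(y)+o(1)$, uniformly in $y'$. $\square$

### 4.2 Uniform integrability

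Theorem A gives no uniform control of exponential moments. We obtain it by an induction on scales. For $L$ a power of two, define on $\mathbb T_L$
$$\mu_L=\frac1{L^2b_L},\qquad M_L=e^{a_L/b_L+\Delta}\,\mathbf P^{\mu_L}(\mathsf{Cov}_{L/2}).$$

**Lemma 5.** $\sup_LM_L<\infty$.

*Proof.* *Step 1: a rough bound.* Write $\mu=\mu_L$. Let $V_0$ be the central square of side $L/4$ in one cell, and let $\nu$ be $\frac12\mathfrak m_\mu$ restricted to loops meeting $\Gamma$. By (L1) and (W2), for $x\in V_0$,
$$\nu(\omega\ni x)\le\tfrac12\log2+o(1)\le\tfrac12.$$

Put $w(V)=\min_xE_xe^{-\mu\mathcal C(V)/2}$. To cover $V$, first walk to a point $x\in V$. By (W2), the expected discount is at least $1/2$. Then continue for an independent exponential time of rate $\mu/2$. Discounting turns this into an exponential time of rate $\mu$ and contributes a factor $1/2$. Finally cover what remains of $V$. By (2.2), Lemma 2 applies with $h=1/16$ and $J=5$.

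The torus is a union of $16$ translates of $V_0$, so
$$\mathbf P^\mu(\mathsf{Cov}_{L/2})^{80}\le w(V_0)^{16}\le E(1+\mu/2)^{-\mathcal T_L}\le L^{-1/2+o(1)}.$$
The last step is Theorem B with $\gamma=1/2$. Hence $M_L\le L^{2-2\delta}$ for large $L$, with $\delta=1/400$.

*Step 2: contraction.* Work on $\mathbb T_{2L}$ with mesh $L$. Let $q$ correspond to the mass $\mu_{2L}$, for which $v=1$. Let $q'$ correspond to the mass $\mu_L$, for which $v'=4b_{2L}/b_L\in[4,5]$.

We have $\mathsf{Cov}_L\subset\mathsf{Cov}_{L/2}$, and Proposition 3 with mesh $L/2$ gives $Z(4,4)\le Z(2,2)^4$. Together with (2.1) and (4.2), this yields
$$\int e^{-v'y}q'(y)\,\rho(dy)\le CM_L^4.$$

Let $0\le y_2\le(2-\frac32\delta)\log L$. The bounds on $\rho$ give $\int_{y<-y_2}e^{2y}\rho(dy)\le Ce^{-2y_2}$. By (4.3), Cauchy–Schwarz and $v'\ge4$,
$$\int_{y<-y_2}e^{-y}q(y)\,\rho(dy)\le CM_L^2e^{-y_2}.$$

Given $\varepsilon>0$, Lemma 4(i) provides $y_1>0$ such that $q\le\varepsilon$ on $y\le-y_1$ for large $L$. Thus (4.2) gives
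$$M_{2L}\le C\big(e^{y_1}+\varepsilon e^{y_2}+M_L^2e^{-y_2}\big),$$
with $C$ absolute. Take $y_2=x+\log(1+M_L)$, where $x>0$ is a constant. Step 1 shows that this choice is allowed for large $L$. Then
$$M_{2L}\le Ce^{y_1}+C\varepsilon e^x(1+M_L)+Ce^{-x}M_L.$$
Choosing $x$ large and then $\varepsilon$ small gives $M_{2L}\le C'+\frac12M_L$ for all large $L$. $\square$

**Lemma 6.** *If $\ell\to\infty$ through powers of two, then for every $\theta>0$,*
$$\limsup\int e^{-\theta y}\sqrt{q(y)}\,\rho(dy)<\infty.$$

*Proof.* Only $y<0$ matters. Take $L'=2^{1-j}\ell$, with $j$ fixed and so large that $(L/L')^2>4\theta+2$. Let $q'$ and $v'$ correspond to the mass $\mu_{L'}$ on $\mathbb T_L$, so that $v'\to(L/L')^2$.

Refine the grid to mesh $L'/2$. By (2.1), (3.1), (4.2) and Lemma 5,
$$\int e^{-v'y}q'(y)\,\rho(dy)\le C\,M_{L'}^{(L/L')^2}\le C'.$$
By (4.3), $\sqrt q\le\sqrt2\,(q')^{1/4}$. Since $v'>4\theta+1$, Hölder's inequality with exponents $4$ and $4/3$ finishes the proof. $\square$

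### 4.3 Arbitrarily many cells

Let $\Lambda(v)=\log Ee^{-vY}$. By Lemmas 4 and 6 and Fatou's lemma, $\Lambda(v)$ is finite for every $v>0$. From now on we consider limits in which
$$\ell\to\infty\text{ through powers of two},\qquad\mu\ell^2b_\ell\to u\in(0,\infty).\tag{4.5}$$
Constants may depend on $u$ unless they are called absolute.

**Proposition 7.** *There is $\beta\in\mathbb R$ such that $\Lambda(v)=2v\log v+\beta v+o(v)$ as $v\to\infty$. Under (4.5), if $N\to\infty$ through even integers at any rate, then*
$$\psi_N+\mu\ell^2a_\ell\longrightarrow g(u):=2u\log u+\beta u.$$

*Proof.* Write $\bar\psi_N=\psi_N+\mu\ell^2a_\ell$ and $\Lambda(v)=2v\log v+v\beta(v)$.

Fix an even $m$ and take $L=m\ell$, so that $v\to um^2$. By Lemmas 4 and 6,
$$\int e^{-vy}q(y)\,\rho(dy)\to\frac1{\sqrt\pi}\int e^{-um^2y}F(y)\,dy=\frac{e^{\Lambda(um^2)}}{\sqrt\pi\,um^2}.$$
By (2.1), $\mu L^2(a_L-a_\ell)\to4um^2\log m$. Therefore (4.2) gives
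$$\limsup_\ell\big|\bar\psi_m-2u\log u-u\beta(um^2)\big|\le Cm^{-2}\log m.\tag{4.6}$$

In particular $\psi_2-\psi_4$ is bounded. By (3.1), $\psi_2-\psi_m\le4(\psi_2-\psi_4)$ for all even $m\ge4$. A second use of (3.1) gives
$$0\le\bar\psi_m-\bar\psi_N\le C/m\qquad\text{for all even }N\ge m\ge4.\tag{4.7}$$

Take $u=1$ and let $\ell\to\infty$ with $m$ and $N$ fixed. Then (4.6) and (4.7) show that $\beta(m^2)$, $m$ even, is a Cauchy sequence. Call its limit $\beta$. The function $\Lambda(v)/v=\beta(v)+2\log v$ is nondecreasing, and $(m+2)^2/m^2\to1$. Hence $\beta(v)\to\beta$ along all real $v\to\infty$.

The second assertion follows from (4.6) and (4.7) by letting $\ell,N\to\infty$ and then $m\to\infty$. $\square$

**Corollary 8.** *Assume (4.5), $4\mid N$ and $N\to\infty$. Let $s\ge(\log\ell)^{-32}$. Suppose a block event satisfies $\mathbf P_y^\mu(A_0)\le s$ on the torus of side $L=4\ell$, for all $|y|\le\sqrt{\log L}$. Then on $\mathbb T_{N\ell}$,*
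$$\mathbf P(A_z\mid\mathsf{Cov}_\ell)\le Cs^{1/8}.$$

*Proof.* Apply (4.2) to $\mathsf{Cov}_\ell\cap A_0$ on $\mathbb T_{4\ell}$. For $|y|\le\sqrt{\log L}$, the conditional probability is at most $\sqrt{s\,q(y)}$. By Lemma 6, this range contributes at most $C\sqrt s$ to the integral, and the remaining range contributes at most $Ce^{-c\sqrt{\log L}}$.

So the bracket in (3.2) is at most $C\sqrt s\,e^{-16\mu\ell^2a_\ell}$. By Proposition 7, $e^{-4\psi_N}\le Ce^{4\mu\ell^2a_\ell}$. $\square$

## 5. From loops back to the walk

Let $\Phi_n(\mu)=Ee^{-\mu\mathcal C_n}$.

**Proposition 9.** *There is an absolute constant $C_0$ with the following property. Assume (4.5), and suppose $N:=n/\ell$ satisfies $N/\log^5\ell\to\infty$. Then every limit point of*
$$N^{-2}\log\Phi_n(\mu)+\mu\ell^2a_\ell$$
*lies in $[g(u)-C_0,\ g(u)]$.*

The error $C_0$ will be removed in Section 6 by taking $u$ large. The rest of this section proves the proposition.

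### 5.1 Local covering costs

Put $w(U)=\min_xE_xe^{-\mu\mathcal C(U)}$ and $Q_z=B(z,\ell/2)$. For $V\subset Q_z$, let $\eta$ be the first time at or after $\mathcal C(V)$ when the walk is at $z$, and put $w_z(V)=E_ze^{-\mu\eta}$. We claim that
$$-\log w_z(V)\le C\log^3\ell\qquad(V\subset Q_z).\tag{5.1}$$

Perform $k=\lceil C\log^2\ell\rceil$ round trips from $z$ to distance $\ell$ and back. The outward trips are i.i.d. By (W4) and Markov's inequality, with probability at least $1/2$ they cover $Q_z$ and have total duration at most $Ck\ell^2$. Given the outward trips, the return trips are independent, and each has expected discount at least $c/\log\ell$. This proves (5.1).

Any $k$ points of $\mathbb T_n$ can be visited from any starting point along a route of length at most $Cn\sqrt k$: sweep horizontal strips of height $n/\sqrt k$. So if $U=\bigcup_{i\le k}V_i$ with $V_i\subset Q_{z_i}$, then (W4) gives
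$$-\log w(U)\le\sum_{i\le k}\big(-\log w_{z_i}(V_i)\big)+Ck\log\log\ell+CN\sqrt k.\tag{5.2}$$
In particular,
$$-\log\Phi_n(\mu)\le CN^2\log^3\ell.\tag{5.3}$$

### 5.2 Adjusting the side length

**Lemma 10.** *If $|n-n'|\le4\ell$, then $\log\Phi_{n'}(\mu)=\log\Phi_n(\mu)+o(N^2)$.*

*Proof.* By symmetry it suffices to prove "$\ge$". Start $X$ uniformly on $\mathbb T_n$. Let $\sigma_0=0$, and let $\sigma_{i+1}$ be the first time after $\sigma_i$ when $X$ is at distance $\ell$ from $X_{\sigma_i}$. Call the intervening paths *segments*. Let $J$ be the first index with $\sigma_J\ge\mathcal C_n$.

Given the path up to $\mathcal C_n$, the time $\sigma_J-\mathcal C_n$ has mean $O(\ell^2)$. Hence $\Phi':=Ee^{-\mu\sigma_J}\ge c\Phi_n$.

Let $\mathbb Q$ be the law tilted by $e^{-\mu\sigma_J}/\Phi'$, and let $\mathcal H\ge0$ be its relative entropy. By (5.3),
$$\mathcal H+\mu E_{\mathbb Q}\sigma_J=-\log\Phi'\le CN^2\log^3\ell.$$
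For a large constant $C_1$, the sequence $\exp(i-C_1\sigma_i/\ell^2)$ is a supermartingale under the original law. The entropy inequality then gives
$$E_{\mathbb Q}J\le\mathcal H+C_1\ell^{-2}E_{\mathbb Q}\sigma_J\le CN^2\log^4\ell.$$

Identify $\mathbb T_n$ with $[0,n)^2$. Let $D$ count those of the first $J$ segments that start outside $I=[2\ell,n-6\ell]^2$. Since $\mathbb Q$ is translation invariant, $E_{\mathbb Q}D\le CN\log^4\ell$.

Let $\iota:[0,n)^2\to\mathbb T_{n'}$ be reduction modulo $n'$. Construct a walk $X'$ on $\mathbb T_{n'}$, started at $\iota X_0$, one segment at a time:

- If the segment of $X$ starts in $I$, then $X'$ copies it.
- Otherwise, if it goes from $x$ to $y$, then $X'$ uses independent randomness to walk from $\iota x$ until it hits $\iota y$. Here $|\iota x-\iota y|\le5\ell$.

Then $X'$ is a simple random walk. After $J$ stages it has covered $[4\ell,n-8\ell]^2$. By (W4), its expected discount given $X$ is at least $e^{-\mu\sigma_J}(c/\log\ell)^D$.

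The rest of $\mathbb T_{n'}$ lies in $O(N)$ squares $Q_z$. By (5.1), (5.2) and Jensen's inequality,
$$\log\Phi_{n'}\ge\log\Phi'-C(\log\log\ell)\,E_{\mathbb Q}D-o(N^2)\ge\log\Phi_n-o(N^2).\qquad\square$$

For such $n'$ we also have $\mu(n^2-n'^2)a_\ell=O(N\log\ell)=o(N^2)$. We may therefore assume that $N$ is a multiple of $4$. By (2.3), $\Delta=O(1)$ on $\mathbb T_n$, so Proposition 7 gives
$$N^{-2}\log\mathbf P(\mathsf{Cov}_\ell)+\mu\ell^2a_\ell\to g(u).\tag{5.4}$$

### 5.3 The upper bound

Close a covering walk into a loop by running it for an additional time between $n^2$ and $2n^2$. By the strong Markov property and (W1),
$$\mathfrak m_\mu(\omega\text{ covers }\mathbb T_n)=n^2\int\frac{ds}s\,e^{-\mu s}P_0(\mathcal C_n\le s,\ X_s=0)\ge c\,e^{-2\mu n^2}\,E\frac{e^{-\mu\mathcal C_n}}{2+\mathcal C_n/n^2}.$$

Under the law tilted by $e^{-\mu\mathcal C_n}$, the mean of $\mathcal C_n$ is at most $-\mu^{-1}\log\Phi_n\le Cn^2\log^4\ell$. By Jensen's inequality, the right side above is at least
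$$c\,e^{-2\mu n^2}\,\Phi_n/\log^4\ell=e^{-o(N^2)}\Phi_n.$$

A single covering loop in the soup implies $\mathsf{Cov}_\ell$. Hence $\mathbf P(\mathsf{Cov}_\ell)\ge e^{-o(N^2)}\Phi_n$, and (5.4) gives the upper bound in Proposition 9.

### 5.4 Lower bound: collecting the large loops

Put $\mu_-=\mu(1-\log^{-2}\ell)$. Replacing $\mu$ by $\mu_-$, or conversely, preserves (4.5) and changes $\mu\ell^2a_\ell$ by $o(1)$. So it suffices to bound $\Phi_n(\mu_-)$ from below.

Call a loop *small* if it is contained in a square of side $\ell/4$, and *large* otherwise. Let $U$ be the set of vertices that lie on no large loop of the soup meeting $\Gamma$. We show that
$$\Phi_n(\mu_-)\ge e^{-C_0N^2}\,\mathbf E^\mu w(U)\tag{5.5}$$
for large $\ell$, with $C_0$ absolute.

Run the walk for two consecutive independent exponential times of rate $\mu-\mu_-$, and then cover what remains. Discounting at rate $\mu_-$ changes both rates to $\mu$ and contributes the factor $((\mu-\mu_-)/\mu)^2$. Thus
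$$\Phi_n(\mu_-)\ge(\log\ell)^{-4}\,E\,w\big(\mathbb T_n\setminus(\mathcal R_1\cup\mathcal R_2)\big),$$
where $\mathcal R_1,\mathcal R_2$ are the ranges of two consecutive walks, each killed at rate $\mu$.

Let $x$ be the starting point of the first walk, and consider the helix
$$s\mapsto x+\Big(s,\frac s{40N}\Big),\qquad0\le s\le40Nn-\ell.$$
This is a closed geodesic with a piece of length $\ell$ removed. Its turns are $\ell/40$ apart, so its $\ell/200$-neighbourhood is a simply connected strip of length $O(N^2\ell)$.

Require the first walk to stay in this strip and to be killed within $\ell/200$ of the far end. This can be achieved by $O(N^2)$ moves, each of duration at most $\ell^2$, followed by killing. By the invariance principle and $\mu\ell^2\le1$, each move has probability bounded below by an absolute constant. The final killing has probability at least $c\mu\ell^2\ge e^{-N}$. So the requirement has probability at least $e^{-CN^2}$, with $C$ absolute.

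On this event the loop erasure also joins the two ends within the strip. Every square of side $\ell/4$ is traversed by a turn of the strip away from the removed piece. Consequently, with probability at least $e^{-CN^2}$, the first loop erasure crosses every such square from left to right. Likewise, whatever its starting point, the second loop erasure crosses every such square from bottom to top with probability at least $e^{-CN^2}$.

A large loop crosses some square of side $\ell/4$ between opposite sides: follow its lift until its bounding box first has a side of length $\ell/4$. So when both crossing properties hold, every large loop meets one of the two loop erasures.

Now condition only on the two loop erasures, and assume they have these properties. By (L2), $\mathcal R_1\cup\mathcal R_2$ stochastically dominates the union of the large loops of the soup. Since $w$ is decreasing, (5.5) follows.

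### 5.5 Lower bound: replacing the small loops

By (5.4), (5.5) and Jensen's inequality, it remains to prove
$$\mathbf E[-\log w(U)\mid\mathsf{Cov}_\ell]=o(N^2).\tag{5.6}$$

Define $r$ as in Section 4 with $L=4\ell$, and let $\Sigma$ be the $r$-neighbourhood of $\Gamma$. Let $\nu$ be $\frac12\mathfrak m_\mu$ restricted to small loops meeting $\Gamma$. Such a loop through a point $x\notin\Sigma$ stays in $B(x,\ell/4)$ and leaves $B(x,r)$. By (L1) and (W2),
$$\nu(\omega\ni x)\le p:=C(\log\ell)^{-1/4}\qquad(x\notin\Sigma).$$

Let $x\in V\subset Q_z\setminus\Sigma$. To cover $V$, walk from $z$ to $x$, then to the boundary of $B(z,\ell)$, then back to $z$, and then cover what remains. The first and third trips each have expected discount at least $c/\log\ell$. In the second trip, discounting amounts to killing at rate $\mu$, and the walk reaches the boundary alive with probability at least $c$.

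By (2.2), $w_z$ therefore satisfies the hypothesis of Lemma 2 with $h=c/\log^2\ell$. Since $p^9\le h$ for large $\ell$,
$$w_z(V)\ge q_\nu(V)^{10}\qquad(V\subset Q_z\setminus\Sigma).\tag{5.7}$$

For $z\in\ell\mathbb Z^2$, put $V_z=U\cap Q_z$, and define
$$A_z=\{V_z\cap\Sigma\ne\emptyset\},$$
$$A_z(s)=\{q_\nu(V_z)\le s,\text{ and }V_z\text{ is covered by the small loops meeting }\Gamma\}.$$
These are block events. Indeed, a loop meeting both $Q_z$ and the boundary of $B(z,\ell)$ is large and meets $\Gamma$, and every other loop meeting $Q_z$ lies in the interior of the block.

Consider these events on $\mathbb T_{4\ell}$. The loops of $\mathcal L^0$ are large and meet $\Gamma$. So Lemma 4(ii) gives $\mathbf P_y^\mu(A_0)\le(\log\ell)^{-32}$ for $|y|\le\sqrt{\log L}$ and large $\ell$. Under $\mathbf P_y^\mu$, the small loops meeting $\Gamma$ still form a Poisson process of intensity $\nu$, independent of the large loops. Hence $\mathbf P_y^\mu(A_0(s))\le s$. Corollary 8 thus applies to both kinds of event.

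Return to $\mathbb T_n$. On $\mathsf{Cov}_\ell\setminus A_z$, the set $V_z$ is covered by small loops meeting $\Gamma$. If it is also nonempty, then $q_\nu(V_z)\le p$. Corollary 8 therefore gives
$$\mathbf P(V_z\ne\emptyset\mid\mathsf{Cov}_\ell)\le C(\log\ell)^{-1/32},$$
$$\mathbf P\big(A_z\text{ occurs or }q_\nu(V_z)\le(\log\ell)^{-32}\ \big|\ \mathsf{Cov}_\ell\big)\le C(\log\ell)^{-4}.$$

On the event in the second line, use (5.1). Outside it, (5.7) gives $-\log w_z(V_z)\le320\log\log\ell$. Apply (5.2) to the nonempty sets $V_z$, using Jensen's inequality for the square root:
$$N^{-2}\,\mathbf E[-\log w(U)\mid\mathsf{Cov}_\ell]\le C\left(\frac{\log^3\ell}{\log^4\ell}+\frac{\log\log\ell}{(\log\ell)^{1/32}}+\frac1{(\log\ell)^{1/64}}\right)\longrightarrow0.$$
This proves (5.6), and with it Proposition 9. $\square$

## 6. Proof of Theorem 1

The function $g(\theta)=2\theta\log\theta+\beta\theta$ is strictly convex, with its minimum at $\theta_*=e^{-1-\beta/2}$. Define
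$$\kappa=-g(\theta_*)=2e^{-1-\beta/2}\in(0,\infty).$$

We use a one-sided form of the Gärtner–Ellis theorem. For real random variables $\Xi$ and speeds $\mathsf s\to\infty$,
$$\frac1{\mathsf s}\log Ee^{-\theta\mathsf s\Xi}\to g(\theta)\ \text{ for all }\theta>0\quad\Longrightarrow\quad\frac1{\mathsf s}\log P(\Xi\le0)\to-\kappa.\tag{6.1}$$
The upper bound is Markov's inequality at $\theta_*$. For the lower bound, tilt by $e^{-\theta\mathsf s\Xi}$ with $\theta>\theta_*$. Since $g$ is differentiable, $\Xi\to-g'(\theta)<0$ in probability under the tilted law. This gives the lower bound $g(\theta)-\theta g'(\theta)$, which tends to $-\kappa$ as $\theta\downarrow\theta_*$.

**Part (b).** By Proposition 7, $\Xi=Y+2\log\mathsf s$ satisfies the hypothesis of (6.1). Take $\mathsf s=e^{y/2}$.

**Part (a).** Take any sequence of pairs $(n,t)$ with $t\to\infty$ and $n\ge t^3e^{\sqrt{\pi t}/2}$. Define $\xi\to\infty$ by $a_\xi=t$. Then
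$$\tfrac12\sqrt{\pi t}=\log\xi-\tfrac14\log\log\xi+o(1),$$
and consequently
$$\xi^2\sim(\pi t/4)^{1/4}e^{\sqrt{\pi t}},\qquad\frac n{\xi\log^5\xi}\to\infty.\tag{6.2}$$

Put $\mathsf s=n^2/\xi^2$ and $\Xi=(\mathcal C_n/n^2-t)/b_\xi$. Fix $\theta>0$ and let $\mu=\theta/(\xi^2b_\xi)$.

Every subsequence has a further subsequence along which the fractional part of $\log_2\xi$ converges. Along it, there are arbitrarily large $R$ for which powers of two $\ell$ can be chosen with $\ell/\xi\to R$. Then (4.5) holds with $u=\theta R^2$, and
$$\frac1{\mathsf s}\log Ee^{-\theta\mathsf s\Xi}=\frac{\xi^2}{\ell^2}\left(\frac{\ell^2}{n^2}\log\Phi_n(\mu)+\mu\ell^2a_\ell\right)-\mu\xi^2(a_\ell-a_\xi).$$
By Proposition 9 and (2.1), every limit point of this expression is within $C_0/R^2$ of
$$R^{-2}g(\theta R^2)-4\theta\log R=g(\theta).$$

The left side does not depend on $R$, and $C_0$ is absolute. So the hypothesis of (6.1) holds, and
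$$-\log P(\mathcal C_n\le tn^2)\sim\kappa\,n^2/\xi^2.$$
By (6.2), this is the assertion for $\mathcal C_n$.

For $\mathcal T_n$, use $Ee^{-\mu\mathcal T_n}=\Phi_n(e^\mu-1)$. Replacing $\mu$ by $e^\mu-1$ preserves (4.5) and changes $\mu\ell^2a_\ell$ by $o(1)$, so the same argument applies.

Finally, for $t=\frac4\pi\gamma\log^2n$ we have $e^{\sqrt{\pi t}}=n^{2\sqrt\gamma}$ and $(\pi t/4)^{1/4}=\gamma^{1/4}\sqrt{\log n}$. $\square$
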